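\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\B}{\mathsf B}
\newcommand{\risk}{\mathfrak r}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{hyp}{Hypothesis $\mathrm H(\tau)$}

\title{Time, Samples and Accuracy in Cumulant Tensor Inference:\\ The Trade-off at Every Running Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how well the order-$d$ cumulant tensor of a sub-Gaussian vector in $\R^p$ can be estimated in spectral norm from $n$ observations within a prescribed running time. Let $\eps_\ell=(p^{d/2}/(n\ell^{d/2-1}))^{1/2}$. For every $d\ge3$ and $1\le\ell\le p$, we give an algorithm that runs in time $\exp(\widetilde O(\ell))$ and both estimates and tests the tensor at accuracy $\widetilde O(\eps_\ell)$, over all sub-Gaussian laws. For $p\le n\le p^{d-1}$, the best error at this running time is then $\min\{1,\,p^{d/2}/n,\,\eps_\ell\}$, up to factors $p^{o(1)}$. The matching lower bound is unconditional for estimators of degree $\ell$. For arbitrary algorithms it follows, by a black-box reduction, from the low-degree conjecture for detecting a non-Gaussian direction. The trade-off has a plateau. For $n$ polynomially larger than $p^{d/2}$, the order of the error of the sample cumulant cannot be improved until $\log(\text{time})$ reaches about $(n/p^{d/2})^{2/(d-2)}$, and from that point on the reverse detection--estimation gap is gone. The method also gives a time--sample trade-off for robust estimation of a sub-Gaussian mean.
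\end{abstract}

\section{Introduction}

The cumulant tensors of a random vector record the skewness, kurtosis and higher-order shape of all its one-dimensional projections. An estimate of the $d$-th cumulant tensor $\cK_d$ that is accurate in spectral norm is accurate for all projections at once. This is the guarantee needed in projection pursuit and in the method of moments.

Tang, Han and Zhang \cite{THZ} studied this problem for sub-Gaussian vectors in $\R^p$. They showed that the minimax error from $n$ observations is of order $\sqrt{p/n}\wedge1$, and they attained it with an estimator that takes time $\exp(O(p))$. The sample cumulant takes polynomial time, but its error is $p^{d/2}/n$ when $n\le p^{d-1}$. They conjectured that no polynomial-time estimator improves on it. They also explained why this is difficult to prove. The spectral norm is NP-hard to evaluate \cite{HL}, so a good estimator does not obviously yield a test. In fact, they exhibited a \emph{reverse gap}, in which the sample cumulant estimates $\cK_d$ at a scale where detection is conjectured to be hard.

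These two estimators sit at the two ends of the range of running times. We study the whole range: \emph{what is the smallest error attainable in a given time?} The answer is governed by
\[
\eps_\ell:=\sqrt{\frac{p^{d/2}}{n\,\ell^{d/2-1}}},\qquad 1\le\ell\le p,
\]
where $\ell$ is, up to a logarithmic factor, the logarithm of the running time.

\paragraph{Overview of contributions.}

\smallskip\noindent\textbf{(i) An algorithm for every time budget.}
For every order $d\ge3$, odd or even, we estimate $\cK_d$ with error $\widetilde O(\eps_\ell)$ in time $\exp(O(\ell\log(\ee p/\ell)))$ (Theorem~\ref{thm:upper}). Only sub-Gaussianity is assumed. At $\ell=p$ this is the minimax rate, up to logarithms. The same algorithm tests $\cK_d=0$ at separation $\widetilde O(\eps_\ell)$, with no knowledge of the lower-order cumulants.

\smallskip\noindent\textbf{(ii) An unconditional lower bound.}
Every estimator of degree at most $\ell$ has error at least a constant times $\min\{1,p^{d/2}/n,p^{-\delta}\eps_\ell\}$, for each fixed $\delta>0$ (Theorem~\ref{thm:ld}). The proof does not need a loss that decomposes over coordinates.

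\smallskip\noindent\textbf{(iii) A reduction from detection.}
An estimator that beats the sample cumulant can be turned into a test for a hidden non-Gaussian direction (Theorem~\ref{thm:red}). The reduction makes polynomially many calls and never evaluates a spectral norm. Hardness of detection therefore transfers to estimation at every running time.

\smallskip\noindent\textbf{(iv) Robust estimation.}
For even $q\ge4$ and contamination level $\eta$, we estimate a sub-Gaussian mean with error $O(\eta^{1-1/q})$ from $\widetilde O(p^{q/2}/\ell^{q/2-1}+p/\eta^2)$ observations in time $\exp(\widetilde O(\ell))$ (Theorem~\ref{thm:robust}).

\medskip
Write $n=p^\nu$ and $\ell=p^\tau$, and set $\tau_*=|2\nu-d|/(d-2)$. Parts (i) and (iii) give the following phase diagram for the optimal error. Its lower bounds assume Hypothesis $\mathrm H(\tau)$ of Section~\ref{sec:phase}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
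\begin{tabular}{c|c|c}
 & $0\le\tau<\tau_*$ & $\tau_*<\tau<1$\\ \hline
$1<\nu<d/2$ & constant (zero estimator) & $p^{o(1)}\eps_\ell$\\
$d/2<\nu<d-1$ & $p^{d/2}/n$ (sample cumulant) & $p^{o(1)}\eps_\ell$
\end{tabular}
\end{center}
Detection improves steadily with time, at the scale $\eps_\ell$. Estimation does not improve at all until $\tau=\tau_*$, and it follows detection from then on. The reverse gap is therefore confined to the lower left cell. Throughout $1<\nu<d-1$, the minimax rate requires time $\exp(p^{1-o(1)})$.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds, and Section~\ref{sec:robust} treats contamination. All proofs are in the supplement.

\subsection{Related Work}

\paragraph{Cumulant tensors.}
The closest work is \cite{THZ}, which supplies the problem, the two endpoint estimators and the hard detection model. Its sequel \cite{THZ2} uses reverse gaps to prove hardness of approximating norms. Neither paper proves a computational lower bound for estimation or gives an estimator of intermediate cost.

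\paragraph{Subexponential hierarchies.}
Trade-offs of the form $p^{d/2}/\ell^{d/2-1}$ are known for random constraint satisfaction and tensor PCA \cite{RRS,BGL,WEM}, with recent sharp versions in \cite{KX,SH,CDX}. Our operators are analogues of Kikuchi matrices. Our truncation is related to row pruning \cite{GKM} and spectral truncation \cite{Min}, and our weights to the rescaling in \cite{HKM}. Odd orders use the familiar Cauchy--Schwarz step \cite{BM,HSS}. Those analyses of random tensors rely on independent entries or clauses. Here the law is unknown, the coordinates may be dependent, and the empirical tensor has true spikes of size $p^{d/2}/n$ that no certificate can rule out.

\paragraph{Certifiable moments.}
Sum-of-squares methods for robust estimation go back to \cite{HLi,KSS}. We rely on the theorem of Diakonikolas, Hopkins, Pensia and Tiegel \cite{DHPT} that all sub-Gaussian laws have certifiably bounded moments. We also borrow their idea of applying Talagrand's comparison theorem to an auxiliary norm. These algorithms certify raw empirical $q$-th moments, which are bounded only when $n$ is at least of order $p^{q/2}$.

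\paragraph{Computational hardness.}
Hardness of detecting a non-Gaussian direction is supported by statistical query, sum-of-squares and low-degree bounds \cite{DKS,DKPP,THZ}. See \cite{KWB} for the low-degree heuristic, \cite{SW} for its use in estimation, and \cite{BHJK} for counterexamples in other models. Our notion of degree is that of \cite{BBHLS,Kun}. Lemma~\ref{lem:linear} is a fingerprinting argument in the sense of differential privacy \cite{BUV,DSSUV}, and the reduction uses Hoeffding's variance formula for U-statistics \cite{Hoe}.

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Notation.}
The order $d\ge3$ is fixed and $p$ is large. For a tensor $T$, $\|T\|$ is the spectral norm and $\|T\|_F$ is the Frobenius norm. For symmetric $T$ of order $r$, Banach's theorem gives $\|T\|=\sup_{\|v\|=1}|\ip{T,v^{\otimes r}}|$. We write $a\lesssim b$ for $a\le(\log p)^{C}b$, where $C$ depends only on the order. Also $(b)_m=b(b-1)\cdots(b-m+1)$. Algorithms use real arithmetic and may draw Gaussian random variables.

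Let $\cF_p$ be the class of laws on $\R^p$ with $\E\exp(\ip{X,v}^2/4)\le2$ for all unit $v$. With $\cM_r=\E X^{\otimes r}$, the symmetric tensor $\cK_d$ is determined by
\begin{equation}\label{eq:mc}
\ip{\cK_d,v^{\otimes d}}=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{S\in\pi}\ip{\cM_{|S|},v^{\otimes|S|}},
\end{equation}
where $\pi$ runs over partitions of $[d]$. Our risk is the root-mean-square risk
\[
\risk(\widehat\cK)=\sup_{P\in\cF_p}\big(\E_P\|\widehat\cK-\cK_d(P)\|^2\big)^{1/2}.
\]
The zero estimator has risk $O(1)$. For $n\le p^{d-1}$ the sample cumulant has risk $O(p^{d/2}/n)$. This follows from \cite[Theorem 3]{THZ}, because the exceptional event there has probability $\ee^{-cp}$ and the error has fourth moment $O(p^{2d})$.

\paragraph{Pseudo-expectations.}
A \emph{pseudo-expectation of level $D$} is a linear functional $\pE$ on polynomials in $v\in\R^p$ of degree at most $2D$, taken modulo $\|v\|^2-1$, such that $\pE1=1$ and $\pE f^2\ge0$. Evaluation at a unit vector is an example. We write $f\le_Dg$ if $\pE f\le\pE g$ for all such $\pE$, and we define $f\lesssim_D g$ in the same way. For a scalar or vector polynomial $G$ of degree at most $D$, put
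\[
\|G\|_D=\sup_{\pE}\big(\pE\|G(v)\|^2\big)^{1/2}.
\]
This seminorm dominates the supremum over the sphere. It is nonincreasing in $D$ and is computed by a semidefinite program of size $\binom{p+2D}{2D}^{O(1)}$. We use three facts.
\begin{itemize}
\item[(S1)] If $f\le_Dg$ and $s$ is a sum of squares of degree at most $2D'$, then $fs\le_{D+D'}gs$. To see this, reweight $\pE$ by $s$.
\item[(S2)] If a univariate polynomial $f$ of degree at most $2D$ is nonnegative on $[-1,1]$, and $\|z\|\le1$, then $0\le_Df(\ip{z,v})$. This is the Markov--Luk\'acs theorem.
\item[(S3)] There is an absolute constant $C_0$ such that $\E\ip{X,v}^q\le_{q/2}(C_0q)^{q/2}$ for every law in $\cF_p$ and every even $q$. This is \cite[Theorem 1.6]{DHPT} for centered $X$. The general case follows because $2^{q-1}(a^q+b^q)-(a+b)^q$ is a sum of squares.
\end{itemize}

\section{Upper Bounds at Every Time Budget}\label{sec:upper}

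\subsection{The Estimator}

The sample moment fails in directions close to a single observation. We therefore replace $\ip{x,v}^{2m}$ by a polynomial that levels off near $(p/\ell)^m$, and then fit a tensor to the average of these polynomials.

Assume $\ell\ge8d$, raising $\ell$ to $8d$ if necessary, and put $D=3\ell$. Let $\bar p=C_1p$, where $C_1\ge\max\{1,16\ee C_0\}$ is so large that $\mathbb P(\|X\|^2>\bar p)\le\ee^{-p}$ on $\cF_p$. Set $x_i=X_i\one\{\|X_i\|^2\le\bar p\}$, whose law is again in $\cF_p$.

For $\|x\|^2\le\bar p$, write $t=\ip{x,v}/\sqrt{\bar p}$. The Bernstein polynomial of a function $\chi$ on $\{0,\dots,k\}$ is
\[
\B_k\chi=\sum_{b=0}^k\chi(b)\binom kb t^{2b}(1-t^2)^{k-b}.
\]
Let $b_0=\lceil C_2\log p\rceil$ with $C_2=C_2(d)$ large. For $1\le m\le d/2$, define
\begin{equation}\label{eq:phi}
g(b)=\bar p^{\,m}\frac{(b\wedge b_0)_m}{(\ell)_m},\qquad \phi_m(x;v)=\B_\ell g .
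\end{equation}
Without the cap at $b_0$, this polynomial would equal $\ip{x,v}^{2m}$. Put $\phi_0=1$ and
\[
\widehat G_{2m}(v)=\frac1n\sum_i\phi_m(x_i;v),\qquad
\widehat G_{2m+1}(v)=\frac1n\sum_i x_i\,\phi_m(x_i;v).
\]
For a symmetric tensor $T$ of order $2m$ or $2m+1$, let $T(v)$ be its contraction with $v^{\otimes2m}$. This is a scalar or a vector polynomial. By Cauchy--Schwarz and (S3), there is a constant $C_3=C_3(d)$ with $\|\cM_r(v)\|_d\le C_3$ for all $r\le d$. Let
\begin{equation}\label{eq:prog}
\widehat\cM_r\in\arg\min\big\{\|T(v)-\widehat G_r(v)\|_D:\ T\text{ symmetric of order }r,\ \|T(v)\|_d\le C_3\big\}.
\end{equation}
We obtain $\widehat\cK^{(\ell)}$ by substituting $\widehat\cM_1,\dots,\widehat\cM_d$ into \eqref{eq:mc}.

\subsection{Estimation and Detection Guarantees}

\begin{theorem}[Level-$\ell$ inference]\label{thm:upper}
Let $d\ge3$, $p\ge p_0(d)$, $1\le\ell\le p$ and $n\le p^d$, and suppose $\eps_\ell\le1$.
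\begin{enumerate}
\item[(a)] The estimator $\widehat\cK^{(\ell)}$ can be computed in time $\exp(O_d(\ell\log(\ee p/\ell)))$, and $\risk(\widehat\cK^{(\ell)})\lesssim\eps_\ell$.
\item[(b)] For every $\rho>0$, there is a test of $\cK_d=0$ against $\|\cK_d\|\ge\rho$ with the same running time. Its two error probabilities are $\lesssim\eps_\ell^2/\rho^2$, uniformly over $\cF_p$.
\end{enumerate}
\end{theorem}

The same proof covers the moment tensor $\cM_d$. Its core is the next estimate.

\begin{proposition}[Uniform convergence over pseudo-expectations]\label{prop:dev}
Under the conditions of Theorem~\ref{thm:upper}, $\E\|\widehat G_r-\cM_r(v)\|_D^2\lesssim\eps_\ell^2$ for every $r\le d$.
\end{proposition}

The idea is that $\phi_m(x;v)$ is the quadratic form, at $v^{\otimes\ell}$, of a positive operator of norm about $(p/\ell)^m$. This operator acts on a space whose dimension has logarithm about $\ell$, so matrix concentration settles the even orders. For odd orders the same argument gives $\eps_\ell(p/\ell)^{1/4}$. Removing the extra factor is the main technical work.

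\section{Computational Limits}\label{sec:lower}

Let $\xi\sim N(0,1)$ and $Q=N(0,I_p)$. We call $h:\R\to\R$ \emph{$\Lambda$-regular with strength $\lambda>0$}, where $\Lambda\ge1$, if
\[
-1\le h\le\Lambda,\qquad \E h(\xi)\xi^k=0\ \ (0\le k<d),\qquad |\E h(\xi)\xi^d|=\lambda,\qquad \|h\|_2\le\Lambda\lambda ,
\]
with $\|h\|_2^2=\E h(\xi)^2$. Put $\kappa=\E h(\xi)\xi^d$. For a unit vector $u$ and $\theta\in[0,1]$, let $P_{u,\theta}$ have density $1+\theta h(\ip{u,x})$ with respect to $Q$. As shown in \cite[Section B.1]{THZ}, $\cK_d(P_{u,\theta})=\theta\kappa u^{\otimes d}$, and $P_{u,\theta}\in\cF_p$ whenever $\theta\le\theta_*:=1/(4\Lambda)$.

The same paper constructs a variable $W$ with bounded density $1+h_0$ relative to $N(0,1)$. It matches the first $d-1$ Gaussian moments and has $d$-th cumulant $\kappa_0\ne0$. Its detection model puts $\varrho W+\sqrt{1-\varrho^2}\,\xi$ in the direction $u$, where $\varrho^2=a/(1+a)$ in the notation of \cite{THZ}. This multiplies the $k$-th Hermite coefficient of $h_0$ by $\varrho^k$. The resulting function $h_\varrho$ is therefore regular with strength $|\kappa_0|\varrho^d$, and $\Lambda$ depends only on $d$.

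\subsection{Low-Degree Estimators}

An estimator has \emph{degree at most $\ell$} if it is a sum of square-integrable functions, each depending on at most $\ell$ observations. Polynomials of degree $\ell$ and U-statistics of order $\ell$ are examples. The sample cumulant has degree at most $d$.

\begin{theorem}[Low-degree lower bound]\label{thm:ld}
Fix $\delta>0$. There is $c=c(d,\delta)>0$ such that, for all large $p$ and all $n,\ell\ge1$, every estimator of degree at most $\ell$ satisfies
\[
\risk(\widehat\cK)\ge c\min\big\{1,\ p^{d/2}/n,\ p^{-\delta}\eps_\ell\big\}.
\]
\end{theorem}

\subsection{A Reduction from Detection}

\begin{theorem}[Estimation implies detection]\label{thm:red}
Fix $\delta>0$, $\Lambda$ and $C$. Let $h=h_p$ be $\Lambda$-regular with strength $\lambda\ge p^{-C}$, and let $n\le p^C$. Suppose that a possibly randomized estimator based on $n$ observations has risk
\[
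o\big(\min\{\lambda,\ p^{d/2}/n\}\big).
\]
Then there is a test that distinguishes $Q$ from $P_{u,1}$ using $N=n\lceil p^\delta\rceil$ observations, with error probabilities tending to zero uniformly in $u$. The test makes $p^{O(1)}$ calls to the estimator and takes $p^{O(1)}$ additional time.
\end{theorem}

Both theorems rest on one observation. The response of an estimator to the signal is a polynomial in $\theta$. If its linear coefficient is large, the estimate correlates with individual observations, and this costs error $p^{d/2}/n$. A more accurate estimator must therefore carry the signal in terms that involve many observations at once. Averaging over subsamples suppresses the null variance of such terms, and the signal then becomes visible in Frobenius norm.

\subsection{The Phase Diagram}\label{sec:phase}

For $\tau\in[0,1)$, the low-degree heuristic makes the following prediction for the model of \cite{THZ}.

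\begin{hyp}
Fix $\delta>0$ and $C$. Let $h=h_\varrho$ have strength $\lambda$, and suppose that $N\le p^C$ and
$N\lambda^2\le p^{d/2-\tau(d/2-1)-\delta}$.
Then no randomized algorithm running in time $\exp(O(p^\tau\log p))$ distinguishes $Q^{\otimes N}$ from $\E_uP_{u,1}^{\otimes N}$ with error tending to zero. Here $u$ is uniform on $\{\pm p^{-1/2}\}^p$.
\end{hyp}

Hypothesis $\mathrm H(0)$ follows from Conjecture 1 and Lemma 1 of \cite{THZ}. For general $\tau$, inequality \eqref{eq:ldlr} below shows that the low-degree likelihood ratio stays bounded up to degree $p^{\tau+\delta/d}$.

\begin{corollary}[Optimal error at a given running time]\label{cor:phase}
Let $p\le n\le p^{d-1}$, $\tau\in[0,1)$ and $\ell=\lceil p^\tau\rceil$, and consider estimators that run in time $\exp(O(p^\tau\log p))$.
\begin{enumerate}
\item[(a)] One of them has risk $O(\min\{1,\ p^{d/2}/n,\ (\log p)^{C_d}\eps_\ell\})$.
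\item[(b)] Under $\mathrm H(\tau)$, for every $\delta>0$, none of them has risk $o(\min\{1,\ p^{d/2}/n,\ p^{-\delta}\eps_\ell\})$.
\end{enumerate}
\end{corollary}

For $\tau=0$, part (b) gives the root-mean-square versions of Conjectures 2 and 3 of \cite{THZ}, assuming their Conjecture 1, whenever $n$ is polynomially separated from $p^{d/2}$.

\section{Extension to Robust Mean Estimation}\label{sec:robust}

The truncated moments $\phi_m$ can replace raw moments in robust estimation. They remain certifiably bounded at sample sizes where the raw empirical moments are not bounded.

\begin{theorem}[Time--sample trade-off under contamination]\label{thm:robust}
Fix an even $q\ge4$. Let $p^{-1/2}\le\eta\le\eta_0$, where $\eta_0$ is a small absolute constant, and let $1\le\ell\le p$. Let $X$ have mean $\mu$, and suppose the law of $X-\mu$ is in $\cF_p$. Suppose we observe
\[
n\ge(\log p)^{C_q}\big(p^{q/2}/\ell^{q/2-1}+p/\eta^2\big)
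\]
independent draws from a law within total variation distance $\eta$ of the law of $X$. Then an algorithm that is given $\eta$ and runs in time $\exp(O_q(\ell\log(\ee p/\ell)))$ returns $\widehat\mu$ with $\|\widehat\mu-\mu\|\le C_q\eta^{1-1/q}$, with probability $1-o(1)$.
\end{theorem}

\section{Discussion}

The best spectral-norm error at a given running time is the smaller of two familiar quantities: the error of the sample cumulant, and the detection threshold at that running time. The upper bound is unconditional. The lower bound is unconditional for low-degree estimators and conditional for general algorithms.

Three questions remain. First, our bounds differ by factors $p^{o(1)}$ when $\tau\ge\tau_*$, so they do not resolve the polynomial-time window $n=p^{d/2+o(1)}$. Second, we do not know whether $\mathrm H(\tau)$ follows from an assumption about a different problem, such as noisy $k$-XOR. Third, the algorithm relies on (S3), and the trade-off may be different for heavier tails.

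\begin{thebibliography}{99}\small
\bibitem{AH} K. Atkinson and W. Han. \emph{Spherical Harmonics and Approximations on the Unit Sphere}. Springer, 2012.
\bibitem{BM} B. Barak and A. Moitra. Noisy tensor completion via the sum-of-squares hierarchy. COLT, 2016.
\bibitem{BGL} V. Bhattiprolu, V. Guruswami and E. Lee. Sum-of-squares certificates for maxima of random tensors on the sphere. RANDOM, 2017.
\bibitem{BBHLS} M. Brennan, G. Bresler, S. Hopkins, J. Li and T. Schramm. Statistical query algorithms and low-degree tests are almost equivalent. COLT, 2021.
\bibitem{Buc} A. Buchholz. Operator Khintchine inequality in non-commutative probability. \emph{Math. Ann.}, 2001.
\bibitem{BHJK} R.-D. Buhai, J.-T. Hsieh, A. Jain and P. Kothari. The quasi-polynomial low-degree conjecture is false. FOCS, 2025.
\bibitem{BUV} M. Bun, J. Ullman and S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. STOC, 2014.
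\bibitem{CDX} S. O. Chan, T. d'Orsi and J. Xu. Strongly refuting random CSP without literals. arXiv:2604.27336.
\bibitem{DHPT} I. Diakonikolas, S. Hopkins, A. Pensia and S. Tiegel. SoS certifiability of subgaussian distributions and its algorithmic applications. arXiv:2410.21194.
\bibitem{DKKLMS} I. Diakonikolas, G. Kamath, D. Kane, J. Li, A. Moitra and A. Stewart. Being robust (in high dimensions) can be practical. ICML, 2017.
\bibitem{DKS} I. Diakonikolas, D. Kane and A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS, 2017.
\bibitem{DKPP} I. Diakonikolas, S. Karmalkar, S. Pang and A. Potechin. Sum-of-squares lower bounds for non-Gaussian component analysis. arXiv:2410.21426.
\bibitem{DSSUV} C. Dwork, A. Smith, T. Steinke, J. Ullman and S. Vadhan. Robust traceability from trace amounts. FOCS, 2015.
\bibitem{GKM} V. Guruswami, P. Kothari and P. Manohar. Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random. STOC, 2022.
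\bibitem{HL} C. Hillar and L.-H. Lim. Most tensor problems are NP-hard. \emph{J. ACM}, 2013.
\bibitem{Hoe} W. Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.}, 1948.
\bibitem{HLi} S. Hopkins and J. Li. Mixture models, robustness, and sum of squares proofs. STOC, 2018.
\bibitem{HSS} S. Hopkins, J. Shi and D. Steurer. Tensor principal component analysis via sum-of-squares proofs. COLT, 2015.
\bibitem{HKM} J.-T. Hsieh, P. Kothari and S. Mohanty. A simple and sharper proof of the hypergraph Moore bound. SODA, 2023.
\bibitem{KSS} P. Kothari, J. Steinhardt and D. Steurer. Robust moment estimation and improved clustering via sum of squares. STOC, 2018.
\bibitem{KX} P. Kothari and J. Xu. Smooth trade-off for tensor PCA via sharp bounds for Kikuchi matrices. arXiv:2510.03061.
\bibitem{Kun} D. Kunisky. Low coordinate degree algorithms I. arXiv:2403.07862.
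\bibitem{KWB} D. Kunisky, A. Wein and A. Bandeira. Notes on computational hardness of hypothesis testing. ISAAC Congress, 2019.
\bibitem{Min} S. Minsker. Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries. \emph{Ann. Statist.}, 2018.
\bibitem{RRS} P. Raghavendra, S. Rao and T. Schramm. Strongly refuting random CSPs below the spectral threshold. STOC, 2017.
\bibitem{SH} A. Schmidhuber and M. Hastings. The Kikuchi hierarchy is sharp for $k$XOR. arXiv:2607.29672.
\bibitem{SW} T. Schramm and A. Wein. Computational barriers to estimation from low-degree polynomials. \emph{Ann. Statist.}, 2022.
\bibitem{THZ} R. Tang, Y. Han and A. R. Zhang. Statistical and computational limits for cumulant tensor inference. arXiv:2603.26029.
\bibitem{THZ2} R. Tang, Y. Han and A. R. Zhang. From reverse detection--estimation gaps to computational lower bounds for norm approximation. arXiv:2604.00966.
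\bibitem{Tro} J. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, 2015.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{WEM} A. Wein, A. El Alaoui and C. Moore. The Kikuchi hierarchy and tensor PCA. FOCS, 2019.
\end{thebibliography}

\appendix
\section*{Supplementary Material}

Section~\ref{app:tools} sets up the operators and matrix inequalities. Section~\ref{app:proofs} proves the results of the main text.

\section{Lemmas}\label{app:tools}

Let $\cH_k$ be the symmetric subspace of $(\R^p)^{\otimes k}$, so that $\log\dim\cH_k\le k\log p$. The \emph{symbol} of a self-adjoint operator $A$ on $\cH_k$ is the polynomial $[A]=\ip{v^{\otimes k},Av^{\otimes k}}$. We have $[I]=1$ and $[A\otimes A']=[A][A']$. If $A\succeq0$, then $[A]$ is a sum of squares.

For $\|x\|^2\le\bar p$, let $z=x/\sqrt{\bar p}$ and $\Pi=zz^\top$, so that $t=\ip{z,v}$. Define
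\[
\Phi_k[\chi]=\sum_{S\subseteq[k]}\chi(|S|)\,\Pi_S ,
\]
where $\Pi_S$ is the tensor product with $\Pi$ in the positions of $S$ and $I-\Pi$ elsewhere. This operator preserves $\cH_k$, and its symbol is $\B_k\chi$. Write $\Delta\chi(b)=\chi(b+1)-\chi(b)$.

\begin{lemma}\label{lem:op}
\begin{enumerate}
\item[(a)] The map $\Phi_k$ is linear and order preserving, $\Phi_k[1]=I$, and $\Phi_k[\chi]^2\preceq\Phi_k[\chi^2]$.
\item[(b)] $\Phi_k[\chi]=I\otimes\Phi_{k-1}[\chi]+\Pi\otimes\Phi_{k-1}[\Delta\chi]$.
\item[(c)] The compression of $\Pi^{\otimes i}\otimes\Phi_{k-i}[\chi]$ to $\cH_k$ is $\Phi_k[\,b\mapsto(b)_i\,\chi(b-i)/(k)_i\,]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\Pi_S$ are commuting positive operators that sum to $I$. Jensen's inequality in a common eigenbasis gives (a). For (b), split the sum according to whether $1\in S$. For (c), average over permutations of the factors. A set of size $b$ contains $i$ random distinct positions with probability $(b)_i/(k)_i$.
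\end{proof}

We use the following standard inequalities for self-adjoint matrices of dimension at most $\ee^L/2$ \cite[Chapters 3--6]{Tro}. Here the $\epsilon_i$ are independent random signs.
\begin{itemize}
\item[(M1)] For fixed $A_i$, $\E\|\sum_i\epsilon_iA_i\|\le\sqrt{2L}\,\|\sum_iA_i^2\|^{1/2}$.
\item[(M2)] For i.i.d.\ centered $Y_i$ with $\|Y_i\|\le R$ and $\E Y_i^2\preceq RI$, $\E\|n^{-1}\sum_iY_i\|^2\le C(RL/n+R^2L^2/n^2)$.
\item[(M3)] For i.i.d.\ $A_i$ with $0\preceq A_i\preceq RI$, we have $\sum_iA_i\preceq\ee^2\Gamma$ with probability at least $1-\ee^{-s}$, where $\Gamma=n\E A_1+R(L+s)I$. This is the matrix Chernoff bound for $\Gamma^{-1/2}A_i\Gamma^{-1/2}$.
\item[(M4)] For independent $A_i$ and $\theta>0$, $\E\lambda_{\max}(\sum_iA_i)\le\theta^{-1}(L+\sum_i\log\|\E\ee^{\theta A_i}\|)$.
\end{itemize}
We also use the decoupling identity
\begin{equation}\label{eq:dec}
\textstyle\sum_{i\ne j}a_{ij}=4\,\E_{\mathcal I}\sum_{i\in\mathcal I,\,j\notin\mathcal I}a_{ij},
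\end{equation}
where $\mathcal I$ is a uniformly random subset of the indices.

\begin{lemma}\label{lem:chaos}
Let $\psi(v)$ be a vector polynomial of degree at most $\ell$ with $\|\psi\|^2=1$ on the sphere, with values in a space whose dimension has logarithm $\lesssim\ell$. Let $A_1,\dots,A_n$ be fixed self-adjoint operators, where $n\le p^d$, and put $a_j=\ip{\psi,A_j\psi}$. If $\sum_j\ip{\psi,A_j^2\psi}\le_\ell\omega^2$ and $|c_{ij}|\le s$ for $i\neq j$, then
\[
\E\sup_{\pE}\pE\sum_{i\ne j}\epsilon_i\epsilon_jc_{ij}a_ia_j\lesssim\ell s\omega^2 ,
\]
where the supremum is over level $D$.
\end{lemma}
\begin{proof}
Put $\Gamma=I+\omega^{-2}\sum_jA_j^2$ and $\tilde A_j=\Gamma^{-1/2}A_j\Gamma^{-1/2}$. Then $\sum_j\tilde A_j^2\preceq\omega^2I$, and $\ip{\psi,\Gamma\psi}^2\le_D4$ by (S1). By \eqref{eq:dec}, it suffices to bound $\E\|\sum_{i\in\mathcal I}\epsilon_i\tilde A_i\otimes B_i\|$ for a fixed $\mathcal I$, where $B_i=\sum_{j\notin\mathcal I}\epsilon_jc_{ij}\tilde A_j$. By (M1), this is $\lesssim\sqrt\ell\,\omega\,\E\max_i\|B_i\|$. Applying (M1) to the block diagonal matrix $\bigoplus_iB_i$ gives $\E\max_i\|B_i\|\lesssim\sqrt\ell\,s\omega$.
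\end{proof}

\begin{lemma}\label{lem:var}
Let $U_1,\dots,U_p$ be fixed self-adjoint operators on $\cH_\ell$ with $\sum_aU_a^2\preceq\sigma^2I$, and put $B(x)=\sum_ax_aU_a$. Define
\[
F(x_1,\dots,x_n)=\sup\Big\|\sum_iA_i\otimes B(x_i)^2\Big\|^{1/2},
\]
where the supremum is over all operators on $\cH_\ell$ with $0\preceq A_i\preceq RI$ and $\sum_iA_i\preceq nI$. If the $x_i$ are independent with laws in $\cF_p$, and $n\le p^d$, then $\E F\lesssim\sigma\sqrt{n+R\ell}$.
\end{lemma}
\begin{proof}
The function $F$ is a seminorm on $\R^{np}$, being a supremum of norms of the block columns $(A_i^{1/2}\otimes B(x_i))_i$. It is unchanged when the $x_i$ are multiplied by random signs. After this multiplication, $(x_1,\dots,x_n)$ is a centered sub-Gaussian vector with an absolute constant. Talagrand's comparison theorem \cite[Corollary 8.6.3]{Ver} states that the mean of a seminorm of such a vector is at most an absolute constant times its mean under the standard Gaussian law. So we may assume that the $x_i$ are standard Gaussian.

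Write $B_i=B(x_i)$. By Wick's formula, $\E B_i^{2k}$ is a sum over $(2k-1)!!$ pairings. Each term has norm at most $\sigma^{2k}$, as in \cite{Buc}. Indeed, it is a product of $k$ block columns $(U_a)_a$, which open an index, and $k$ block rows, which close one, each tensored with an identity. Hence $\E\exp(B_i^2/4\sigma^2)\preceq\sqrt2\,I$.

Let $N_i=(B_i^2-4\sigma^2\log n)_+$. Then $\E\exp(N_i/4\sigma^2)\preceq(1+\sqrt2/n)I$, so (M4) gives $\E\|\sum_iN_i\|\lesssim\sigma^2\ell$. For every admissible family $(A_i)$,
\[
\sum_iA_i\otimes B_i^2\preceq4\sigma^2n(\log n)\,I+R\,I\otimes\sum_iN_i .
\]
Therefore $\E F^2\lesssim\sigma^2(n+R\ell)$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:dev}}

The assumptions give $p/n\le\eps_\ell^2\le1$ and $\eps_\ell^2\ge p^{1-d}$. For $r\le d$ they also give
\begin{equation}\label{eq:size}
\ell(p/\ell)^{r/2}/n\le\eps_\ell^2\le1 .
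\end{equation}
Replacing $X$ by $x=X\one\{\|X\|^2\le\bar p\}$ changes $\cM_r(v)$ by at most $\E\|X\|^r\one\{\|X\|^2>\bar p\}\le Cp^{r/2}\ee^{-p/2}$ in $\|\cdot\|_D$, which is negligible. For $r=1$ the mean squared error is at most $\bar p/n$.

Now let $r=2m$ or $r=2m+1$, with $m\ge1$. Write $\phi_i=\phi_m(x_i;v)$, and let $\Phi_i$ be the operator $\Phi_\ell[g]$ built from $x_i$. Then $[\Phi_i]=\phi_i$ and
\[
0\preceq\Phi_i\preceq RI,\qquad R:=\bar p^{\,m}b_0^m/(\ell)_m,\qquad (p/\ell)^m\le R\lesssim(p/\ell)^m .
\]

\medskip\noindent\textbf{Bias.}
Let $y=\ip{x,v}$ and $k=b_0+1-m$, so that $k\ge m$. If $b_0\ge\ell$, then $\phi_m=y^{2m}$ and there is no bias. Otherwise, for $|t|\le1$,
\[
0\le y^{2m}-\phi_m\le y^{2m}\,\mathbb P\big(\mathrm{Bin}(\ell-m,t^2)\ge k\big)\le y^{2m}\binom\ell kt^{2k}.
\]
By (S2), (S3) and the inequality $\bar p\ge16\ee C_0\ell$,
\[
\E(y^{2m}-\phi_m)^2\le_{2\ell}\Big(\frac{\ee\ell}{k\bar p}\Big)^{2k}(8C_0k)^{2m+2k}\le(8C_0k)^{2m}4^{-k}.
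\]
For $C_2$ large this is at most $p^{-2d}$. The extra factor $x$ for odd $r$ costs at most $\bar p$. So the bias is negligible, and it remains to bound $\widehat G_r-\E\widehat G_r$. Note also that $\E\phi_1\le_\ell C$, by (S2) and (S3).

\medskip\noindent\textbf{Even order.}
Let $\Gamma=I+\E\Phi_1$ and $Y_i=\Gamma^{-1/2}(\Phi_i-\E\Phi_i)\Gamma^{-1/2}$. Then $\|Y_i\|\le R$ and $\E Y_i^2\preceq RI$. With $A=n^{-1}\sum_i(\Phi_i-\E\Phi_i)$, we have
\[
A\otimes A\preceq\Big\|\frac1n\sum_iY_i\Big\|^2\,\Gamma\otimes\Gamma .
\]
Since $[\Gamma]\le_\ell C$, (S1) gives $[\Gamma]^2\le_DC^2$. By (M2) and \eqref{eq:size},
\[
\E\|\widehat G_{2m}-\E\widehat G_{2m}\|_D^2\lesssim R\ell/n+(R\ell/n)^2\lesssim\eps_\ell^2 .
\]

\medskip\noindent\textbf{Odd order.}
Here \eqref{eq:size} gives $R\sqrt{p\ell}\lesssim n$. Put
\[
G=\sum_i\epsilon_ix_i\phi_i,\qquad \Omega=\E\|G\|_D^2 .
\]
By symmetrization, $\E\|\widehat G_r-\E\widehat G_r\|_D^2\le4\Omega/n^2$. It therefore suffices to show
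\begin{equation}\label{eq:goal}
\Omega\lesssim nR\sqrt{p\ell}.
\end{equation}

\smallskip\noindent\emph{Step 1: A good event.}
For any fixed $C$, the following hold with probability at least $1-p^{-C}$:
\begin{align}
&|\ip{x_i,x_j}|\lesssim\sqrt p &&(i\ne j),\label{eq:G1}\\
&\textstyle\sum_i(\B_{\ell'}\one_{\ge j})(x_i)\lesssim_\ell n(\ell/p)^j &&(\ell-2d\le\ell'\le\ell,\ \ 0\le j\le m),\label{eq:G2}\\
&\textstyle\sum_i\phi_i^2\lesssim_D n+R^2\ell .\label{eq:G3}
\end{align}
The first is a sub-Gaussian tail bound, conditional on $x_j$. For the second, apply (M3) to $\Phi_{\ell'}[\one_{\ge j}]$. The mean of its symbol is at most $\ell^j\E t^{2j}\le_\ell C(\ell/p)^j$, and $\ell\le n(\ell/p)^j$ by \eqref{eq:size}. For the third, apply (M3) to $\Phi_i\otimes\Phi_i$ and use $\E\phi_1^2\le_D\E y^{4m}\le_DC$. Since $g\le R\one_{\ge m}$, \eqref{eq:G2} implies $\sum_i\phi_i\lesssim_\ell n$.

Every quantity below is at most $p^{O(1)}$ on all outcomes. For $C$ large, the complement of this event therefore contributes at most one to each expectation, and we omit it.

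\smallskip\noindent\emph{Step 2: Decoupling.}
For a set $\mathcal I\subseteq[n]$ with complement $\mathcal J$, let $G_{\mathcal I}$ and $G_{\mathcal J}$ be the corresponding partial sums of $G$. By \eqref{eq:dec} and \eqref{eq:G3},
\begin{equation}\label{eq:step2}
\Omega\lesssim p(n+R^2\ell)+\max_{\mathcal I}\E\sup_{\pE}\pE\ip{G_{\mathcal I},G_{\mathcal J}} .
\end{equation}
Fix $\mathcal I$ and define, for $a\in[p]$,
\[
U_a=\sum_{j\in\mathcal J}\epsilon_j(x_j)_a\Phi_j,\qquad V=\sum_aU_a^2,\qquad \sigma^2=1+\sup_{\pE}\pE[V].
\]
Introduce the weights $\Gamma_1=I+n^{-1}\sum_{i\in\mathcal I}\Phi_i$ and $\Gamma_2=I+V/\sigma^2$. Put
\[
\tilde\Phi_i=\Gamma_1^{-1/2}\Phi_i\Gamma_1^{-1/2},\qquad
\tilde U_a=\Gamma_2^{-1/2}U_a\Gamma_2^{-1/2},\qquad
Y=\sum_{i\in\mathcal I}\epsilon_i\tilde\Phi_i\otimes\sum_a(x_i)_a\tilde U_a .
\]
Then $\ip{G_{\mathcal I},G_{\mathcal J}}$ is the symbol of $(\Gamma_1\otimes\Gamma_2)^{1/2}Y(\Gamma_1\otimes\Gamma_2)^{1/2}$. By Step 1, $[\Gamma_1]\lesssim_\ell1$, and by definition $[\Gamma_2]\le_D2$. So (S1) gives
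\[
\ip{G_{\mathcal I},G_{\mathcal J}}\le_D\|Y\|\,[\Gamma_1][\Gamma_2]\lesssim_D\|Y\| .
\]

Condition on the observations and signs indexed by $\mathcal J$. We have $\sum_a\tilde U_a^2\preceq\sigma^2I$, $\sum_i\tilde\Phi_i\preceq nI$ and $\tilde\Phi_i^2\preceq R\tilde\Phi_i\preceq R^2I$. The $\tilde\Phi_i$ depend on the $x_i$, but they are admissible in the supremum of Lemma~\ref{lem:var}. Hence (M1) and that lemma bound the conditional mean of $\|Y\|$ by $\lesssim\sqrt{\ell R}\cdot\sigma\sqrt n$. Thus
\begin{equation}\label{eq:step2b}
\E\sup_{\pE}\pE\ip{G_{\mathcal I},G_{\mathcal J}}\lesssim\sqrt{\ell Rn\,\E\sigma^2}.
\end{equation}

\smallskip\noindent\emph{Step 3: Expanding $[V]$.}
Let $z_j=x_j/\sqrt{\bar p}$ and $t_j=\ip{z_j,v}$. For $0\le k\le2d$, put $\chi_k=\Delta^kg$ and $\zeta_{jk}=x_j\otimes z_j^{\otimes k}$. Define
\[
\Xi_k=\sum_{j\in\mathcal J}\epsilon_j\,t_j^k\,\zeta_{jk}\otimes\Phi_{\ell-k}[\chi_k]\,v^{\otimes(\ell-k)},\qquad
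G_k=\sum_{j\in\mathcal J}\epsilon_j\,a_{jk}\,\zeta_{jk},\qquad a_{jk}=t_j^k\,\B_{\ell-k}\chi_k ,
\]
where in the $j$-th term $\Phi$ and $\B$ are built from $x_j$. Then $[V]=\|\Xi_0\|^2$ and $G_0=G_{\mathcal J}$. We claim that
\begin{equation}\label{eq:poin}
\|\Xi_k\|^2\le_D\|G_k\|^2+\ell\,\|\Xi_{k+1}\|^2 .
\end{equation}

Let $P=vv^\top$. On the last $\ell-k$ tensor factors,
\[
I=P^{\otimes(\ell-k)}+\sum_{s}P^{\otimes(s-1)}\otimes(I-P)\otimes I .
\]
The first term contributes $\|G_k\|^2$ to $\|\Xi_k\|^2$. In the $s$-th summand, replace $P^{\otimes(s-1)}$ by the identity. This adds an orthogonal projection, and hence adds a sum of squares of degree at most $6\ell$. Since $\Xi_k$ is symmetric in these factors, the $\ell-k$ resulting terms are equal. By Lemma~\ref{lem:op}(b) and $(I-P)v=0$, each is the squared norm of $\Xi_{k+1}$ with $I-P$ applied to its last factor $z_j$. Dropping this projection proves \eqref{eq:poin}.

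Iterating \eqref{eq:poin} gives
\begin{equation}\label{eq:expand}
[V]\le_D\|G_{\mathcal J}\|^2+\sum_{k=1}^{2d-1}\ell^k\|G_k\|^2+\ell^{2d}\|\Xi_{2d}\|^2 .
\end{equation}

\smallskip\noindent\emph{Step 4: The terms with $k\ge1$.}
The function $g$ vanishes below $m$ and is constant from $b_0$ on. Hence
\[
|\chi_k(b)|\le2^kR\,\one\{m-k\le b\le b_0\}.
\]
By Lemma~\ref{lem:op}(c), $\ell^kt^{2k}\B_{\ell-k}\chi_k^2\lesssim_\ell R^2\,\B_\ell\one_{\ge m}$. With \eqref{eq:G2}, this gives
\begin{equation}\label{eq:diag}
\ell^k\sum_jt_j^{2k}\,\B_{\ell-k}\chi_k^2\lesssim_\ell nR .
\end{equation}
Moreover, $\|\zeta_{jk}\|^2\le\bar p$, and \eqref{eq:G1} gives $|\ip{\zeta_{ik},\zeta_{jk}}|\lesssim p^{(1-k)/2}$ for $i\ne j$.

For $k=2d$, the Gram matrix of the $\zeta_{jk}$ has norm $\lesssim p+np^{1/2-d}\lesssim p$. For any vector polynomials $f_j$, the difference $\|\mathrm{Gram}\|\sum_j\|f_j\|^2-\|\sum_j\zeta_{jk}\otimes f_j\|^2$ is a sum of squares. So Lemma~\ref{lem:op}(a) and \eqref{eq:diag} give $\ell^{2d}\|\Xi_{2d}\|^2\lesssim_D npR$.

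Let $1\le k<2d$. By Jensen's inequality and (S2), $a_{jk}^2\le_Dt_j^{2k}\B_{\ell-k}\chi_k^2$. The diagonal part of $\ell^k\|G_k\|^2$ is therefore $\lesssim_D npR$, by \eqref{eq:diag}.

For the off-diagonal part we apply Lemma~\ref{lem:chaos}. Let $k_1=\lfloor k/2\rfloor$ and $k_2=\lceil k/2\rceil$. Let $T_j:\cH_{\ell-k_1}\to\cH_{\ell-k_2}$ be the compression of
\[
z_j^{\otimes k_1}(z_j^{\otimes k_2})^\top\otimes\Phi_{\ell-k}[\chi_k].
\]
Then $\ip{v^{\otimes(\ell-k_2)},T_jv^{\otimes(\ell-k_1)}}=a_{jk}$. Since $\pm\Phi_{\ell-k}[\chi_k]\preceq\Phi_{\ell-k}[|\chi_k|]$, we can write $T_j=E_{k_1}^\top KE_{k_2}$ with $\|K\|\le1$. Here $E_i$ is the restriction of $(z_j^{\otimes i})^\top\otimes\Phi_{\ell-k}[|\chi_k|]^{1/2}$ to $\cH_{\ell-k+i}$. For $i\in\{k_1,k_2\}$, Lemma~\ref{lem:op}(c) gives
\[
E_i^\top E_i\preceq(\log p)^C\,R\,\ell^{-i}\,\Phi_{\ell-k+i}[\one_{\ge m-k_2}] .
\]
It follows that $T_j^\top T_j$ and $T_jT_j^\top$ are both at most $(\log p)^CR^2\ell^{-k}\,\Phi[\one_{\ge m-k_2}]$, on their respective spaces.

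Take $A_j=\left(\begin{smallmatrix}0&T_j\\T_j^\top&0\end{smallmatrix}\right)$ and $\psi=2^{-1/2}(v^{\otimes(\ell-k_2)},v^{\otimes(\ell-k_1)})$. Then $\ip{\psi,A_j\psi}=a_{jk}$. By \eqref{eq:G2} with $j=(m-k_2)_+$, Lemma~\ref{lem:chaos} applies with
\[
\omega^2\lesssim nR\,\ell^{-k}(p/\ell)^{k_2},\qquad s\lesssim p^{(1-k)/2}.
\]
The expected supremum of the off-diagonal part of $\ell^k\|G_k\|^2$ is thus
\[
\lesssim nR\;\ell^{1-k_2}\,p^{k_2+(1-k)/2}\le npR ,
\]
because $1\le k_2\le(k+1)/2$.

\smallskip\noindent\emph{Step 5: Conclusion.}
Jensen's inequality over the signs in $\mathcal I$ gives $\E\|G_{\mathcal J}\|_D^2\le\Omega$. So \eqref{eq:expand} and Step 4 yield $\E\sigma^2\lesssim\Omega+npR$. By \eqref{eq:step2} and \eqref{eq:step2b},
\[
\Omega\lesssim pn+pR^2\ell+\sqrt{\ell Rn(\Omega+npR)} .
\]
Since $\Omega$ is finite, $\Omega\lesssim pn+pR^2\ell+\ell Rn+nR\sqrt{p\ell}$. The last term dominates, because $R\ge\sqrt{p/\ell}$, $R\sqrt{p\ell}\lesssim n$ and $\ell\le p$. This proves \eqref{eq:goal}. Finally, $\Omega/n^2\lesssim\ell(p/\ell)^{m+1/2}/n\le\eps_\ell^2$. \qed

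\subsection{Proof of Theorem~\ref{thm:upper}}

The true tensor $\cM_r$ is feasible in \eqref{eq:prog}, so
\[
\|\widehat\cM_r(v)-\cM_r(v)\|_D\le2\|\widehat G_r-\cM_r(v)\|_D .
\]
By Cauchy--Schwarz, $\ip{T,v^{\otimes r}}^2\le_r\|T(v)\|^2$ for every symmetric $T$ of order $r$. Expand the difference between the estimated and true products in \eqref{eq:mc} by changing one factor at a time. Each term is one error polynomial times a product of forms $f$ that satisfy $f^2\le_dC_3^2$. Repeated use of (S1), together with Proposition~\ref{prop:dev}, gives
\begin{equation}\label{eq:final}
\E\big\|\ip{\widehat\cK^{(\ell)}-\cK_d,v^{\otimes d}}\big\|_{D+d}^2\lesssim\eps_\ell^2 .
\end{equation}
This seminorm dominates the spectral norm, which proves the risk bound.

For (b), reject when $\|\ip{\widehat\cK^{(\ell)},v^{\otimes d}}\|_{D+d}>\rho/2$. Under either hypothesis, an error forces the seminorm in \eqref{eq:final} to be at least $\rho/2$. Markov's inequality finishes the proof.

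The problems \eqref{eq:prog} are convex. Their objectives and constraints are evaluated by semidefinite programs of size $\binom{p+O_d(\ell)}{p}^{O(1)}=\exp(O_d(\ell\log(\ee p/\ell)))$. The ellipsoid method solves them to accuracy $p^{-d}$, which suffices, in time polynomial in this size. \qed

\subsection{Proof of Theorem~\ref{thm:ld}}

Let $z$ be a uniform unit vector orthogonal to $u$, and define the real symmetric tensor
\[
Z_u=\E(u+\mathrm iz)^{\otimes d}.
\]
Expanding the power shows that, for every tensor $T$,
\begin{equation}\label{eq:Z}
|\ip{T,Z_u}|\le2^d\|T\|,\qquad\|Z_u\|_F\le2^d,\qquad\ip{u^{\otimes d},Z_u}=1 .
\end{equation}
Let $u$ be uniform on the sphere. For an estimator $T$, expanding the likelihood gives
\[
\E_u\E_{P_{u,\theta}^{\otimes n}}\ip{T,Z_u}=\sum_{k=0}^n\beta_k\theta^k,\qquad
\beta_k=\sum_{|S|=k}\E_u\E_{Q^{\otimes n}}\Big[\ip{T,Z_u}\prod_{i\in S}h(\ip{u,X_i})\Big].
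\]

\begin{lemma}[The linear response is small]\label{lem:linear}
If $h$ is $\Lambda$-regular with strength $\lambda$ and $\E_{Q^{\otimes n}}\|T\|^2\le\risk^2$, then
$|\beta_1|\le C_d\Lambda\,\lambda\,\risk\,n/p^{d/2}$.
\end{lemma}
\begin{proof}
Let $L_d$ be the Legendre polynomial of degree $d$ in dimension $p$, normalized by $L_d(1)=1$. We use three classical facts \cite[Chapter 2]{AH}. Laplace's formula gives $\ip{Z_u,w^{\otimes d}}=L_d(\ip{u,w})$ for unit $w$. Next, $\E_uL_d(u_1)^2$ is the reciprocal of the dimension of the spherical harmonics of degree $d$, so it is at most $C_dp^{-d}$. Finally, the Funk--Hecke formula, applied for each $w$, gives
\[
\E_u\big[Z_u\,h(\ip{u,x})\big]=c(\|x\|)\,Z_{x/\|x\|},\qquad c(s)=\E_u\big[L_d(u_1)h(su_1)\big].
\]
Under $Q$, the product $\|X\|u_1$ is standard Gaussian. By Cauchy--Schwarz, $\E c(\|X\|)^2\le C_dp^{-d}\|h\|_2^2$. Now
\[
\beta_1=\sum_{i=1}^n\E_{Q^{\otimes n}}\big[c(\|X_i\|)\ip{T,Z_{X_i/\|X_i\|}}\big].
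\]
The claim follows from \eqref{eq:Z} and Cauchy--Schwarz.
\end{proof}

For an integer $K\ge1$, put $\theta_j=j\theta_*/K$ for $0\le j\le K$. Choose weights $w_j$ such that $\gamma_k:=\sum_jw_j\theta_j^k$ equals one for $k=1$ and zero for all other $k\le K$. Then $\bar w=\sum_j|w_j|$ depends only on $K$ and $\Lambda$, and $|\gamma_k|\le\bar w$ for all $k$.

Let $T$ have degree at most $\ell$ and risk $\risk$. By \eqref{eq:Z}, $|\sum_k\beta_k\theta_j^k-\theta_j\kappa|\le2^d\risk$ for each $j$. Combining these inequalities with the weights $w_j$ gives
\begin{equation}\label{eq:interp}
\lambda\le2^d\bar w\,\risk+|\beta_1|+\bar w\sum_{k>K}|\beta_k| .
\end{equation}

Since $\E h(\xi)=0$, we have $\beta_k=0$ for $k>\ell$. For the remaining $k$, let $u'$ be an independent copy of $u$. The Hermite expansion of $h$ starts at degree $d$, so
\[
\big|\E_Q\,h(\ip{u,X})h(\ip{u',X})\big|\le\|h\|_2^2\,|\ip{u,u'}|^d .
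\]
We also have $\E|\ip{u,u'}|^s\le(2s/p)^{s/2}$ for integers $s\ge1$, under both the spherical and the Rademacher prior. Hence
\begin{equation}\label{eq:ldlr}
\binom nk\E_{u,u'}\big|\E_Q\,h(\ip{u,X})h(\ip{u',X})\big|^k\le\Big(\frac{Cn\lambda^2k^{d/2-1}}{p^{d/2}}\Big)^k,
\end{equation}
with $C=C(d,\Lambda)$. The left side also bounds the squared norm of the order-$k$ part of the likelihood ratio.

The random tensors $\E_u[Z_u\prod_{i\in S}h(\ip{u,X_i})]$ are orthogonal in $L^2(Q^{\otimes n})$ for distinct $S$. Also $\E_{Q^{\otimes n}}\|T\|_F^2\le p^d\risk^2$. Cauchy--Schwarz, \eqref{eq:Z} and \eqref{eq:ldlr} therefore give
\[
|\beta_k|\le2^dp^{d/2}\,\risk\,\big(C\lambda^2/\eps_\ell^2\big)^{k/2},\qquad k\le\ell .
\]
Take $h=h_\varrho$ with $\lambda=\min\{|\kappa_0|/2,\ p^{-\delta}\eps_\ell\}$, and take $K=\lceil d/\delta\rceil$. Then $\sum_{k>K}|\beta_k|\le\risk$ for large $p$. By \eqref{eq:interp} and Lemma~\ref{lem:linear},
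\[
\lambda\le C'\risk+C'\lambda\,\risk\,n/p^{d/2},\qquad C'=C'(d,\delta).
\]
Thus $\risk\ge\min\{\lambda,\ p^{d/2}/n\}/(2C')$. \qed

\subsection{Proof of Theorem~\ref{thm:red} and Corollary~\ref{cor:phase}}

Let $\risk$ be the risk of the estimator. We use it only on the laws $P_{u,\theta}$ with $\theta\le\theta_*$, where $\|\cK_d\|\le\theta_*\lambda\le d!$.

\medskip\noindent\textbf{Step 1: Normalization.}
Replace the output by zero whenever its Frobenius norm exceeds $2\,d!\,p^{d/2}$. In that case its spectral norm exceeds $2\,d!$, so the error does not increase. Next, permute the observations at random, apply a Haar rotation to them, and rotate the output back. Let $T(x_1,\dots,x_n)$ be the mean of the result over all internal randomness. Then $T$ is bounded, symmetric in its arguments and rotation equivariant. By convexity, its risk on these laws is at most $\risk$.

\medskip\noindent\textbf{Step 2: The statistic.}
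Let $T=\sum_{S\subseteq[n]}T_S$ be the Hoeffding decomposition under $Q^{\otimes n}$. Its first-order terms are $T_{\{i\}}=f(x_i)$, where
\[
f(x)=\E_Q T(x,X_2,\dots,X_n)-\E_Q T(X_1,\dots,X_n).
\]
Let $T_\theta$ be the mean of $T$ when each input is independently kept with probability $\theta$ and otherwise replaced by a fresh draw from $Q$. Then $T_\theta=\sum_S\theta^{|S|}T_S$. With the nodes and weights above, and $K$ a large constant, define
\[
\Psi=\sum_jw_jT_{\theta_j}-\sum_{i=1}^nf(x_i)=\sum_{|S|>K}\gamma_{|S|}T_S .
\]
Let $\bar\Psi$ be the average of $\Psi$ over all $n$-subsets of the $N$ observations.

\medskip\noindent\textbf{Step 3: The null.}
Under $Q$, orthogonality of the Hoeffding components gives
\[
\E\|\bar\Psi\|_F^2=\sum_{k>K}\gamma_k^2\frac{\binom nk}{\binom Nk}\sum_{|S|=k}\E\|T_S\|_F^2
\le\bar w^2(n/N)^K\,\E\|T\|_F^2\le4(d!)^2\,\bar w^2p^{d-\delta K}.
\]
Fix $K$ so that $\delta K\ge d+2C+3$. Then $\|\bar\Psi\|_F=o(p^{-C-1})$ in probability.

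\medskip\noindent\textbf{Step 4: The alternative.}
Under $P_{u,1}$, the resampled inputs have law $P_{u,\theta_j}^{\otimes n}$. By convexity, the subset average of $T_{\theta_j}$ is within $\risk$ of $\theta_j\kappa u^{\otimes d}$ in root-mean-square spectral norm. By \eqref{eq:Z}, the first sum in $\Psi$ thus contributes $\kappa+O_{\mathbb P}(\risk)$ to $\ip{\bar\Psi,Z_u}$.

The second sum contributes $-(n/N)\sum_{i\le N}\ip{f(X_i),Z_u}$. By equivariance, its mean does not depend on $u$ and equals $-\beta_1$. This is $o(\lambda)$ by Lemma~\ref{lem:linear}. Its variance is at most
\[
\frac{n^2}N(1+\Lambda)\,\E_Q\ip{f(X),Z_u}^2\le\frac nN(1+\Lambda)\,\E_{Q^{\otimes n}}\ip{T,Z_u}^2\le(1+\Lambda)4^d\risk^2 .
\]
So $\ip{\bar\Psi,Z_u}=\kappa+o_{\mathbb P}(\lambda)$. By \eqref{eq:Z}, $\|\bar\Psi\|_F\ge2^{-d-1}p^{-C}$ with probability tending to one.

\medskip\noindent\textbf{Step 5: Computation.}
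Choose a random $n$-subset of the data, and replace each expectation in $\Psi$ by one run of the estimator. This takes $K+1+2n$ calls. It produces a tensor of Frobenius norm $p^{O(1)}$ whose conditional mean, given the data, is $\bar\Psi$. The average of $p^{O(1)}$ independent copies is within $o(p^{-C-1})$ of $\bar\Psi$ in probability. Reject the null when this average has Frobenius norm above $p^{-C-1}$. This proves Theorem~\ref{thm:red}.

\medskip
For Corollary~\ref{cor:phase}(a), use the zero estimator, the sample cumulant or $\widehat\cK^{(\ell)}$, whichever has the smallest bound. For (b), we may decrease $\delta$ and assume it is rational. Take $h=h_\varrho$ with $\lambda=\min\{|\kappa_0|/2,\ p^{-\delta}\eps_\ell\}$. An estimator with the stated risk satisfies the conditions of Theorem~\ref{thm:red}. The resulting test runs in time $\exp(O(p^\tau\log p))$ and has
\[
N\lambda^2\le2p^{d/2-\tau(d/2-1)-\delta}.
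\]
This contradicts $\mathrm H(\tau)$. \qed

\subsection{Proof of Theorem~\ref{thm:robust}}

Put $m=q/2$, and discard any observations beyond the required number. On half of the sample, run the polynomial-time robust estimator for laws with bounded covariance \cite{DKKLMS}. Its error is $O(\sqrt\eta)$ at this sample size, so with probability $1-o(1)$ it returns a point within distance one of $\mu$. Subtract this point from the other half and divide by two. The uncontaminated law is now in $\cF_p$. Denote the resulting observations by $x_1,\dots,x_n$.

Replace $\ell$ by $\max\{8q,\ \min\{\ell,\lfloor p\eta^{2/m}\rfloor\}\}$, and define $\phi_m$ by \eqref{eq:phi} with $d=q$. Then $(\ell/p)^{m/2}\le\eta$, and $n\ge R\ell\log p$ if $C_q$ is large.

Find weights $w_i\in[0,1]$, equal to zero when $\|x_i\|^2>\bar p$, such that $\sum_iw_i\ge(1-2\eta)n$ and
\begin{equation}\label{eq:rob}
\frac1n\sum_iw_i\phi_m(x_i;v)\le_\ell C,\qquad\frac1n\sum_iw_ix_ix_i^\top\preceq CI .
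\end{equation}
This is a convex feasibility problem of the stated size. Return $n^{-1}\sum_iw_ix_i$, after undoing the shift and scaling.

Couple the observations with an uncontaminated sample $x_1^\circ,\dots,x_n^\circ$. With probability $1-o(1)$, the two samples differ in at most $2\eta n$ places, and every $\|x_i^\circ\|^2\le\bar p$. By (M3), (S2) and (S3), the uncontaminated sample with unit weights also satisfies \eqref{eq:rob} with probability $1-o(1)$, for a suitable $C=C(q)$. The program is then feasible, since we may put weight one on the unchanged points.

For any feasible $w$, the difference $n^{-1}\sum_iw_ix_i-n^{-1}\sum_ix_i^\circ$ splits into three weighted sums. They consist of the contaminated points that receive weight, the points they replaced, and the weight removed from unchanged points. Each sum has total mass at most $2\eta$, and its weights are dominated by weights that satisfy \eqref{eq:rob}.

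Fix one such sum and a unit vector $v$, and write $y=\ip{x,v}$. If $y^2\le\bar p/\ell$, the term $b=m$ in \eqref{eq:phi} gives
\[
\phi_m\ge y^q(1-t^2)^{\ell-m}\ge y^q/\ee .
\]
By H\"older's inequality, these points contribute $O(\eta^{1-1/q})$. The polynomial $\phi_m$ is nondecreasing in $y^2$, because $g$ is nondecreasing. So the points with $y^2>\bar p/\ell$ have mass $O((\ell/p)^m)$. By Cauchy--Schwarz and the second constraint in \eqref{eq:rob}, they contribute $O((\ell/p)^{m/2})=O(\eta)$.

Finally, the mean of the uncontaminated sample is within $O(\sqrt{p/n})=O(\eta)$ of its expectation with probability $1-o(1)$. \qed

\end{document}
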